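# Minimax Estimation of the Spectral Density of Function-Valued Processes from Arbitrary Sampling Sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary process on $\mathbb R^d$ with values in a Hilbert space is observed at an arbitrary finite set of sites. We determine, up to constants and without asymptotics, the minimax risk of estimating its spectral density operator in trace norm. The risk is $\sum_j\lambda_j\omega(j)$. Here $\lambda_j$ is the size of the $j$th component of the process, and $\omega$ is a scalar modulus of continuity that carries all the dependence on the sites and on the smoothness class. A nonlinear estimator attains this risk without knowing the components or their sizes. Lag-window and smoothed periodogram estimators can miss it by a power of the sample size, whatever their bandwidth. We also treat the other Schatten norms, obtain matching bounds for fine and coarse grids, and show that no sequential choice of sites improves on the rate of uniform random sampling.

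## 1. Introduction

It has been known since Shapiro and Silverman (1960) that what can be learned about a spectrum depends on where the process is sampled. A grid confounds each frequency with its aliases, while random sites need not (Masry, 1978). Estimators for irregular sites include those of Bronez (1988), Matsuda and Yajima (2009) and Geoga and Beckman (2025). Minimax theory, which goes back to Samarov (1977), has mostly concerned equally spaced scalar data.

For function-valued data the spectral density is a trace-class operator. Its estimation from time series was studied by Panaretos and Tavakoli (2013), van Delft (2020) and Zhu and Politis (2020). Kartsioukas, Stoev and Hsing (2023), henceforth KSH, introduced a lag-window estimator for irregular spatial sites that become dense in a growing region. They bounded its Hilbert–Schmidt risk, and proved its rate optimal for lattice processes and for sufficiently fine grids.

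This paper asks how well the operator can be estimated from whatever sites happen to be available. Our main loss is the trace norm. Up to a factor of two, it is the largest error made in the power assigned to any subspace. We show that
$$
\text{minimax risk}\ \asymp\ \sum_{j\ge1}\lambda_j\,\omega(j).\tag{1.1}
$$
The sites may be sparse, clustered or separated by large gaps. The smoothness class may be any convex class that has a dominating member.

Roughly, $\omega(m)$ is the largest change in a scalar spectral density that the design can hide at a Kullback–Leibler cost of $m$. The scalar risk is of order $\omega(1)$. In (1.1), the $j$th component behaves like a scalar problem with $j$ times less information. Different components therefore need different bandwidths, and our estimator supplies them without being told where the components lie.

Section 2 defines the modulus, and Section 3 gives the assumptions and the estimator. Section 4 establishes (1.1) and two extensions. Section 5 derives explicit rates, the bound for sequential designs and the suboptimality of the classical estimators. Section 6 discusses related work. Proofs are outlined in the text and given in full in the Supplement.

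## 2. Spectral densities and the modulus of a sampling design

### 2.1. Quadratic estimators

Let $\mathbb H$ be a separable complex Hilbert space, and put $(x\otimes y)z=\langle z,y\rangle x$. We write $\|\cdot\|_q$ for the Schatten norms. The cases $q=1,2,\infty$ are denoted $\|\cdot\|_{\rm tr}$, $\|\cdot\|_{\rm HS}$, $\|\cdot\|_{\rm op}$. All projections are orthogonal, and the corank of $Q$ is the rank of $I-Q$. Risk means root mean square error, $\operatorname{rms}Y=(\mathbb EY^2)^{1/2}$.

Let $X$ be a centered $\mathbb H$-valued process with
$$
\mathbb E[X(s)\otimes X(t)]=C(s-t)=\int e^{-i(s-t)^\top\xi}f(\xi)\,d\xi .
$$
We observe $X$ on a set $T=\{t_1,\dots,t_n\}$ of distinct sites, and we estimate $f(\theta)$ at a fixed $\theta\in\mathbb R^d$.

For an integrable scalar function $g$ and a Hermitian $n\times n$ matrix $A$, define
$$
C_g(x)=\int e^{-ix^\top\xi}g(\xi)\,d\xi,\qquad \Sigma_g=\big(C_g(t_a-t_b)\big)_{a,b},\qquad F_A=\sum_{a,b}A_{ba}\,X(t_a)\otimes X(t_b).
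$$
We call $F_A$ a *quadratic estimator*. Lag-window, smoothed periodogram and multitaper estimators with nonrandom bandwidths all have this form. For every projection $\Pi$,
$$
\mathbb E\operatorname{tr}(\Pi F_A)=\operatorname{tr}\big(A\,\Sigma_{\operatorname{tr}(\Pi f)}\big).\tag{2.1}
$$

### 2.2. The modulus

Regularity is described by a class of scalar spectral densities.

**Assumption G.** $\mathcal G$ is a convex set of continuous, nonnegative, integrable functions, with $0\in\mathcal G$ and $\sup_{g\in\mathcal G}g(\theta)<\infty$. There are a nonzero $w\in\mathcal G$ and $\kappa\ge1$ such that $\Sigma_g\preceq\kappa W$ for all $g\in\mathcal G$, where $W=\Sigma_w$.

If $g\le w$ for all $g\in\mathcal G$, then $\kappa=1$ for every design.

The matrix $W$ is positive definite, because the sites are distinct. Put $D_g=W^{-1/2}\Sigma_gW^{-1/2}$ and define
$$
\omega(m)=\sup\big\{g(\theta):\ g\in\mathcal G-\mathcal G,\ \|D_g\|_{\rm HS}^2\le m\big\}.
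$$
The function $\omega$ is nondecreasing. Scaling $g$ shows that
$$
\omega(cm)\le\sqrt c\,\omega(m),\qquad c\ge1.\tag{2.2}
$$
For $m\ge\kappa^2n$ we have $\omega(m)=\omega(\infty)=\sup_{g\in\mathcal G}g(\theta)$.

The bias and the standard deviation attached to $A$ are measured by
$$
b(A)=\sup_{g\in\mathcal G}|\operatorname{tr}(A\Sigma_g)-g(\theta)|,\qquad v(A)=\|W^{1/2}AW^{1/2}\|_{\rm HS}.
$$
The next lemma applies the duality argument of Donoho (1994) to covariance matrices.

**Lemma 2.1.** *Under Assumption G, for $0<m<\infty$,*
$$
\tfrac12\,\omega(m)\le\min_A\{b(A)+\sqrt m\,v(A)\}\le\omega(m).
$$

For $m<\kappa^2n$, let $A_m$ solve this convex program. For $\kappa^2n\le m\le\infty$, take $A_m=0$, which satisfies $b(0)=\omega(m)$.

## 3. Spectral density estimation from arbitrary sites

Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be summable, and put $\tau_k=\sum_{j>k}\lambda_j$. The first assumption says that the spectral density has size $\tau_k$ once $k$ suitable directions are removed.

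**Assumption C.** For each $k\ge0$ there is a projection $Q_k$ of corank at most $k$ such that $\operatorname{tr}(\Pi f(\cdot))\in\tau_k\mathcal G$ for all projections $\Pi\le Q_k$.

**Assumption V.** There is $\sigma\ge2$ such that, for all $k$ and all Hermitian $A$,
$$
\operatorname{rms}\|Q_k(F_A-\mathbb EF_A)Q_k\|_{\rm HS}\le\sigma\tau_k\,v(A).
$$

For Gaussian processes, Assumptions G and C imply Assumption V with $\sigma=2\kappa$. Lemma S.1 proves this, and also covers data that are linear in independent variables with bounded fourth moments.

**The estimator.** For a self-adjoint operator $M$, let $\operatorname{top}_k(M)$ be the part of its spectral decomposition that belongs to the $k$ eigenvalues of largest modulus. Set
$$
\varepsilon_l=2^l\omega(1),\qquad r_0=0,\qquad r_l=\sup\{m\in\mathbb N:\omega(m)\le\varepsilon_l\}\quad(l\ge1).
$$
Let $L$ be the first index with $r_L=\infty$. By (2.2), $r_1\ge4$ and $r_{l+1}\ge4r_l$, so $L\le1+\log_4(\kappa^2n)$.

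With $F_l=F_{A_{r_l}}$, define
$$
G_L=F_L=0,\qquad G_l=G_{l+1}+\operatorname{top}_{3r_l}(F_l-G_{l+1}),\qquad \hat f=G_1.\tag{3.1}
$$
The recursion starts from the most heavily smoothed estimate. Each step moves to a less biased estimate, but accepts only a correction of smaller rank.

**Remark 3.1.** The estimator does not use $\lambda_j$, $Q_k$ or $\sigma$. All its eigendecompositions take place in the span of the $n$ observed curves. Replacing $\hat f$ by its positive part at most doubles the trace-norm error.

**Remark 3.2.** KSH assume bounds on
$$
\int(1+|x|^\beta)\|C(x)\|_{\rm tr}\,dx\qquad\text{and}\qquad \sup_{\delta>0}\delta^{-\gamma}\int\sup_{|y-x|\le\delta}\|C(y)-C(x)\|_{\rm tr}\,dx.
$$
Let $\mathcal G$ be the scalar class in which both quantities are at most one. If the sites are at least one unit apart, the absolute row sums of $\Sigma_g$ are bounded. A smooth covariance supported in the open unit ball gives $W=cI$. So Assumption G holds uniformly over such designs. Assumption C holds when both quantities are at most $\tau_k$ for $Q_kCQ_k$.

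## 4. Minimax risk

### 4.1. The trace norm

Let $\Lambda$ be a positive operator with eigenvalues $\lambda_j$. Let $\mathcal P(\Lambda)$ be the class of Gaussian processes such that
$$
\operatorname{tr}(\Pi f(\cdot))\in\operatorname{tr}(\Pi\Lambda)\,\mathcal G\qquad\text{for all projections }\Pi .
$$
These processes satisfy Assumptions C and V, with $Q_k$ removing the first $k$ eigenvectors of $\Lambda$. The operators $f(\xi)$ need not commute with $\Lambda$ or with each other.

**Theorem 4.1.** *Let $T$ be any finite set of sites, and let Assumption G hold.*

*(i) Under Assumptions C and V,*
$$
\operatorname{rms}\|\hat f-f(\theta)\|_{\rm tr}\le60\,\sigma\sum_{j\ge1}\lambda_j\omega(j).
$$

*(ii) There is an absolute constant $c>0$ such that, for every $\Lambda$, every $q\in[1,\infty]$ and every estimator $\tilde f$,*
$$
\sup_{\mathcal P(\Lambda)}\mathbb E\|\tilde f-f(\theta)\|_q\ge c\,\big\|(\lambda_j\omega(j))_{j\ge1}\big\|_{\ell^q}.
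$$

Taking $q=1$ gives (1.1). When $\kappa=1$, the Gaussian minimax risk is thus determined up to absolute constants. Knowing $\Lambda$, including its eigenvectors, gains at most a constant factor.

*Proof (Outline).* The last $l-1$ corrections in (3.1) have total rank of order $r_{l-1}$. Hence the singular values of $\hat f-f(\theta)$ with index roughly between $r_{l-1}$ and $r_l$ are controlled by those of $G_l-f(\theta)$. After summing the truncation errors, level $l$ contributes $O(\varepsilon_l\tau_{r_{l-1}})$, which gives (i).

For (ii), split the eigenvectors of $\Lambda$ into dyadic blocks. On a block of dimension $p$, perturb $f$ by a nearly extremal function for $\omega(p)$ times a normalized random sign matrix. The matrix carries of order $p^2$ bits, and the data reveal only a small fraction of them. ∎

The components may also differ in regularity, as in nonseparable models.

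**Theorem 4.2.** *Let $\dim\mathbb H=\infty$. Let $\mathcal G_1,\mathcal G_2,\dots$ satisfy Assumption G with a common $\kappa$, each with its own $w$ and its own modulus $\omega_l$. Suppose $\mathcal G_{l+1}\subset\zeta\mathcal G_l$ for some $\zeta\in(0,1)$. Consider the Gaussian processes that have, for each $l$, a projection $Q$ of corank less than $4^{l-1}$ with $\operatorname{tr}(\Pi f)\in\mathcal G_l$ for all $\Pi\le Q$. Their minimax trace-norm risk lies between*
$$
c(1-\zeta)\sum_l\omega_l(4^l)\qquad\text{and}\qquad C\kappa\sum_l\omega_l(4^l),
$$
*where $c$ and $C$ are absolute.*

### 4.2. Other Schatten norms

**Theorem 4.3.** *Under Assumption G, the following hold with constants depending only on $q$ and $\kappa$.*

*(a) For $1\le q<2$, the minimax risk in $\|\cdot\|_q$ over $\mathcal P(\Lambda)$ is of order $\|(\lambda_j\omega(j))_j\|_{\ell^q}$.*

*(b) Let $2\le q\le\infty$, and let $r\le\dim\mathbb H$ be a positive integer. The minimax risk over the union of the classes $\mathcal P(\Lambda)$ with $\|\Lambda\|_{\rm op}\le1$ and $\operatorname{tr}\Lambda\le r$ is of order $r^{1/q}\omega(r)$.*

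The estimator used for (a) depends on the eigenvectors of $\Lambda$. The one used for (b) is quadratic and depends on $\Lambda$ only through $r$.

## 5. Rates for specific sampling schemes

Fix $\alpha>d$ and $\beta>0$. In this section,
$$
w(\xi)=(1+|\xi|^2)^{-\alpha/2},\qquad \mathcal G=\{wu:\ u\ge0,\ \|u\|_{C^\beta}\le1\}.
$$
The norm $\|u\|_{C^\beta}$ is the maximum of the sup norms of the derivatives of order less than $\beta$ and the Hölder constants of the highest of them, with exponent $\beta+1-\lceil\beta\rceil$. Thus $\kappa=1$. The index $\beta$ corresponds to the decay of the covariance, and $\alpha$ to its smoothness.

The sites lie in $\Omega=[0,R]^d$, with $R\ge1$. Put
$$
N=\min(n,R^d),\qquad \rho=\frac{\beta}{2\beta+d},\qquad \Psi(x)=\sum_j\lambda_j\Big(1\wedge\frac jx\Big)^{\rho}.
$$
Constants depend only on $d,\alpha,\beta,\theta$.

### 5.1. Fixed and random sites

**Theorem 5.1.** *Let $m\ge1$.*

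*(a) For every design, $\omega(m)\gtrsim(1\wedge m/N)^\rho$.*

*(b) If every point of $\Omega$ is within $\delta$ of a site, then $\omega(m)\lesssim(1\wedge m/R^d)^\rho+\delta^\alpha$.*

*(c) If $T\subset\delta\mathbb Z^d$ and $\delta\le1$, then $\omega(m)\gtrsim\delta^\alpha$.*

*(d) For $n\ge\max(2,R^d)$ independent uniform sites, $\operatorname{rms}\omega(m)\lesssim(1\wedge m/R^d)^\rho$.*

*Proof (Outline).* Parts (a) and (c) use a narrow bump at $\theta$ and a pair of aliased bumps. For (b) and (d), we approximate an estimator designed for a continuous record, by local interpolation and by a U-statistic respectively. ∎

**Remark 5.1.** On the grid $\delta\mathbb Z^d\cap\Omega$, the minimax trace-norm risk is therefore of order
$$
\Psi(R^d)+\delta^\alpha\operatorname{tr}\Lambda\qquad\text{for all }\delta\le1\le R.
$$
By Theorem 4.3(b), the Hilbert–Schmidt risk over $\operatorname{tr}\Lambda\le1$ is of order $R^{-d\rho}+\delta^\alpha$. At the end of their Section 6, KSH ask for a class that accounts for both decay and smoothness and has matching bounds under fine and coarse sampling. The present class has these properties.

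### 5.2. Sequentially chosen sites

A *sequential design* chooses each site as a measurable function of the earlier observations and of independent randomization.

**Theorem 5.2.** *For every sequential design with $n\ge2$ sites in $\Omega$ and every estimator $\tilde f$,*
$$
\sup_{\mathcal P(\Lambda)}\mathbb E\|\tilde f-f(\theta)\|_{\rm tr}\gtrsim\Psi(N).
$$
*This order is attained by $\hat f$ with independent uniform sites in a cube of volume $N$.*

*Proof (Outline).* A martingale argument bounds the Kullback–Leibler divergence by the expected leverage of the frequencies near $\theta$. That leverage is $O(N)$ for every set of sites. ∎

### 5.3. Suboptimality of quadratic estimators

**Theorem 5.3.** *For every $T\subset\Omega$, every Hermitian $A$ and every integer $1\le p\le N$,*
$$
\sup_{\mathcal P(\Lambda)}\operatorname{rms}\|F_A-f(\theta)\|_{\rm tr}\gtrsim\min\{\lambda_1(p/N)^{\beta/d},\ p\lambda_p\}.
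$$

**Remark 5.2.** Let $\lambda_j=j^{-a}$. With the random sites above, or a sufficiently fine grid, $\hat f$ has risk of order $N^{-\min(\rho,a-1)}$, multiplied by $\log N$ if $\rho=a-1$. Optimizing $p$ in Theorem 5.3 shows that no quadratic estimator improves on $N^{-\rho'}$, where
$$
\rho'=\Big(\frac1{a-1}+\frac d\beta\Big)^{-1}.
$$
For $1<a<3/2$ we have $\rho'<\min(\rho,a-1)$. For example, $d=\beta=2$ and $a=4/3$ give $N^{-1/4}$, against the minimax rate $N^{-1/3}\log N$.

## 6. Related work and discussions

### 6.1. Relation to lag-window and multitaper estimators

The closest work is KSH. Their upper bounds are in Hilbert–Schmidt norm, and their lower bounds come from a scalar submodel on a grid. A scalar submodel detects only the first term of (1.1).

Bronez (1988) and Geoga and Beckman (2025) compute design-dependent weights that control leakage for scalar data. Politis (2011) uses separate bandwidths for the entries of a spectral matrix in a given basis. The recursion (3.1) needs no basis. For parametric models on general designs in a fixed domain, see Castruccio (2026).

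### 6.2. Relation to moduli of continuity

The use of a modulus for linear functionals is due to Donoho and Liu (1991) and Donoho (1994). Juditsky and Nemirovski (2020) construct quadratic estimators by convex programming, also under a dominating covariance matrix. The scalar case of our theory is close to these ideas.

Lower bounds in unitarily invariant norms were developed by Ma and Wu (2015). Theorem 4.3(b) parallels the effective-rank bounds of Koltchinskii and Lounici (2017) for independent observations. The translation argument in Lemma S.4 comes from work on Fourier leverage scores; see Avron et al. (2019), Erdélyi, Musco and Musco (2020) and their references.

To our knowledge, formula (1.1), the estimator (3.1) and Theorems 5.2 and 5.3 are new.

### 6.3. Limitations

The class $\mathcal G$ is known, so we do not treat adaptation to $\alpha$ or $\beta$. The upper bounds require sites that are independent of the process. Assumption G excludes some classes; in particular, we have verified it for the class in Remark 3.2 only on separated sites.

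# Supplement

Write $s_j(M)$ for the decreasingly ordered singular values of $M$, and $\|M\|_{(p)}=\sum_{j\le p}s_j(M)$ for $p\le\infty$. We use three standard facts (Bhatia, 1997; Vershynin, 2018).

- **Weyl's inequality.** We have $s_{i+j-1}(M+M')\le s_i(M)+s_j(M')$. In particular, $s_{2k+j}(M)\le s_j(QMQ)$ if $Q$ has corank at most $k$.
- **Pinching.** Deleting the off-diagonal blocks of an operator does not increase a Schatten norm.
- **Chevet's inequality.** Let $Z$ be a centered Gaussian real-bilinear form with $\mathbb EZ(u,y)^2\le\|S_1u\|^2\|S_2y\|^2$. Then
$$
(\mathbb E\|Z\|_{\rm op}^4)^{1/4}\lesssim\|S_1\|_{\rm HS}\|S_2\|_{\rm op}+\|S_1\|_{\rm op}\|S_2\|_{\rm HS}.\tag{S.1}
$$

This form of Chevet's inequality follows from the equivalence of Gaussian moments and Sudakov–Fernique comparison with $\sqrt2(\|S_2\|_{\rm op}\langle z,S_1u\rangle+\|S_1\|_{\rm op}\langle z',S_2y\rangle)$, where $z,z'$ are independent standard Gaussians.

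## S.1. Proofs for Sections 2 and 3

**Proof of Lemma 2.1.** If $g\in\mathcal G-\mathcal G$ and $\|D_g\|_{\rm HS}^2\le m$, then
$$
g(\theta)\le2b(A)+|\operatorname{tr}(A\Sigma_g)|\le2b(A)+\sqrt m\,v(A).
$$
This proves the first inequality.

For Hermitian $Y$, let
$$
\Phi(Y)=\sup\{g(\theta):g\in\mathcal G-\mathcal G,\ \|D_g-Y\|_{\rm HS}\le\sqrt m\}.
$$
This function is concave and finite near $0$. It therefore has a supergradient $B$ at $0$, so that $\Phi(Y)\le\omega(m)+\operatorname{tr}(BY)$.

Given $g\in\mathcal G-\mathcal G$, take $Y=D_g-\sqrt m\,B/\|B\|_{\rm HS}$, or $Y=D_g$ if $B=0$. This gives
$$
g(\theta)-\operatorname{tr}(BD_g)+\sqrt m\,\|B\|_{\rm HS}\le\omega(m).
$$
Apply this to $\pm g$ for $g\in\mathcal G$, and put $A=W^{-1/2}BW^{-1/2}$. ∎

**Lemma S.1.** *Suppose the data are a linear series in independent real variables $\epsilon_i$ with mean zero, variance one and fourth moments at most $\mu$, where $\mu\ge3$. If the projections $P,P'$ satisfy $\Sigma_{\operatorname{tr}(Pf)}\preceq sW$ and $\Sigma_{\operatorname{tr}(P'f)}\preceq s'W$, then*
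$$
\mathbb E\|P'(F_A-\mathbb EF_A)P\|_{\rm HS}^2\le(\mu-1)\,ss'\,v(A)^2.
$$

Gaussian data have this form with $\mu=3$, by the Karhunen–Loève expansion.

*Proof.* Write $x_u=(\langle X(t_a),u\rangle)_a=H_u\epsilon$, so that $H_uH_u^*=\Sigma_{\langle fu,u\rangle}$. Then
$$
\langle F_Au,u'\rangle=x_u^*Ax_{u'}=\epsilon^\top M\epsilon,\qquad M=H_u^*AH_{u'}.
$$
The variance of this form is at most
$$
(\mu-1)\sum_i|M_{ii}|^2+\sum_{i<j}|M_{ij}+M_{ji}|^2\le(\mu-1)\|M\|_{\rm HS}^2.
$$
Summing over orthonormal bases of the two ranges gives $(\mu-1)\operatorname{tr}(A\Sigma_{\operatorname{tr}(P'f)}A\Sigma_{\operatorname{tr}(Pf)})$. This expression is monotone in each of the two positive matrices. ∎

## S.2. Proofs for Section 4

### S.2.1. The upper bound

The main step is deterministic.

**Lemma S.2.** *Let $0=r_0<r_1<\dots<r_L=\infty$, with $r_{l+1}\ge4r_l$. Let $F_1,\dots,F_L$ and $F$ be self-adjoint trace-class operators, and put $E_l=F_l-F$. Define $G_l$ by the recursion in (3.1), starting from $G_L=F_L$. Then, for any projections $P_l$ of corank at most $r_l$,*
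$$
\|G_1-F\|_{\rm tr}\le\sum_{l=1}^L\|P_{l-1}E_lP_{l-1}\|_{(6r_l)}+8\sum_{l=1}^{L-1}\|P_l(E_l-E_{l+1})P_l\|_{(r_l)}.
$$

*Proof.* Put $z_l=\|F_l-G_l\|_{\rm op}$, so that $z_L=0$. For $l<L$, Weyl's inequality gives
$$
z_l=s_{3r_l+1}(F_l-G_{l+1})\le s_{3r_l+1}(E_l-E_{l+1})+z_{l+1}\le\frac{\|P_l(E_l-E_{l+1})P_l\|_{(r_l)}}{r_l}+z_{l+1}.
$$
Iterating, and using $\sum_{k\le l}r_k\le\frac43r_l$, we obtain
$$
\sum_{l<L}6r_lz_l\le8\sum_{l<L}\|P_l(E_l-E_{l+1})P_l\|_{(r_l)}.\tag{S.2}
$$

Let $K_l=3(r_1+\dots+r_l)$ and $K_0=0$. The operator $G_1-G_l$ has rank at most $K_{l-1}$, and $K_{l-1}\ge2r_{l-1}$. Hence
$$
s_{2K_{l-1}+j}(G_1-F)\le s_{K_{l-1}+j}(G_l-F)\le s_{K_{l-1}+j}(E_l)+z_l\le s_j(P_{l-1}E_lP_{l-1})+z_l.
$$
The indices $2K_{l-1}+j$, with $1\le j\le6r_l$ and $1\le l\le L$, run through all positive integers. Summing over them and using (S.2) proves the lemma. ∎

**Proof of Theorem 4.1(i).** Apply (2.1) to the positive and negative spectral projections of $Q_k(\mathbb EF_A-f(\theta))Q_k$. By Assumption C, this operator has trace norm at most $2\tau_kb(A)$. Since $\|M\|_{(p)}\le\sqrt p\,\|M\|_{\rm HS}$, Assumption V yields
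$$
\operatorname{rms}\|Q_k(F_A-f(\theta))Q_k\|_{(p)}\le\sigma\tau_k\{b(A)+\sqrt p\,v(A)\}.\tag{S.3}
$$
When $A=0$, this holds for $p=\infty$ with the last term omitted.

Use Lemma S.2 with $F=f(\theta)$ and $P_l=Q_{r_l}$. By Lemma 2.1 and (S.3), the $l$th term of the first sum has rms at most $\sqrt6\,\sigma\varepsilon_l\tau_{r_{l-1}}$. The $l$th term of the second sum has rms at most
$$
\sigma(\varepsilon_l+\varepsilon_{l+1})\tau_{r_l}=\tfrac32\sigma\varepsilon_{l+1}\tau_{r_l}.
$$
Therefore
$$
\operatorname{rms}\|\hat f-f(\theta)\|_{\rm tr}\le15\sigma\sum_{l=1}^L\varepsilon_l\tau_{r_{l-1}}=15\sigma\sum_j\lambda_j\sum_{l\le L:\,r_{l-1}<j}\varepsilon_l .
$$
If $k$ is the largest index in the inner sum, that sum is at most $4\varepsilon_{k-1}$. Moreover, $\varepsilon_{k-1}\le\omega(j)$. For $k=1$ this is monotonicity, and for $k\ge2$ it follows from $j>r_{k-1}$. ∎

### S.2.2. The lower bound

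Choose an absolute constant $K$ such that, for every $p$, a symmetric $p\times p$ matrix with independent uniform signs on and above the diagonal has norm at most $K\sqrt p$ with probability at least $1/2$. Let $S$ be such a matrix, conditioned on this event, and put $U=S/(K\sqrt p)$.

Given $g_0,g_1\in\mathcal G$, define
$$
g=g_1-g_0,\qquad \bar g=\frac w2+\frac{g_0+g_1}4,\qquad f_S=\bar g\,I_p+\frac g{12}\,U .
$$
Since $|\operatorname{tr}(\Pi U)|\le\operatorname{tr}\Pi$, convexity gives $\operatorname{tr}(\Pi f_S)\in(\operatorname{tr}\Pi)\mathcal G$. The same holds for any positive matrix in place of $\Pi$.

Let $\mathbb P_S$ be the law of the data from the circularly symmetric Gaussian process with density $f_S$. Let $\mathbb P_0$ correspond to $\bar gI_p$.

**Lemma S.3.** *Suppose $g(\theta)>0$ and ${\rm KL}(\mathbb P_S,\mathbb P_0)\le p^2/36$ for all $S$. Then every estimator of $f_S(\theta)$ has Bayes expected loss at least $c\,p^{1/q}g(\theta)$ in $\|\cdot\|_q$. For fixed sites, the divergence condition holds if $\|D_g\|_{\rm HS}^2\le p$.*

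*Proof.* Fix a symmetric sign matrix $S'$, and let $Y=\operatorname{tr}(S'S)$. Before conditioning, $\mathbb Ee^{tY}\le e^{t^2p^2}$. The conditioned law is symmetric, so under it
$$
\mathbb Ee^{tY}=1+\mathbb E(\cosh tY-1)\le1+2(e^{t^2p^2}-1)\le e^{2t^2p^2}.
$$

Let $\tilde S$ be an estimator with values in the support of $S$. We use the entropy inequality
$$
\mathbb E_P\Phi\le{\rm KL}(P,P')+\log\mathbb E_{P'}e^\Phi .
$$
Take $P$ to be the joint law of $S$ and the data, $P'$ the product of the prior and $\mathbb P_0$, and $\Phi=\operatorname{tr}(\tilde SS)/8$. Then
$$
\mathbb E\operatorname{tr}(\tilde SS)\le8p^2\Big(\frac1{36}+\frac1{32}\Big)<\frac{p^2}2.
$$
With $\tilde U=\tilde S/(K\sqrt p)$, it follows that
$$
\mathbb E\|\tilde U-U\|_{\rm tr}\ge\mathbb E\operatorname{tr}((U-\tilde U)U)\ge\frac p{2K^2}.
$$
Rounding an arbitrary estimator of $U$ to the nearest support point at most doubles its error. The inequality $\|\cdot\|_q\ge p^{1/q-1}\|\cdot\|_{\rm tr}$ now proves the first claim.

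For the second claim, whiten the data under $\mathbb P_0$. Their covariance under $\mathbb P_S$ becomes $I+\Gamma$, where $\Gamma$ is the Kronecker product of $D'=\Sigma_{\bar g}^{-1/2}\Sigma_g\Sigma_{\bar g}^{-1/2}$ and $U/12$.

From $|g|\le4\bar g$ we get $\|\Gamma\|_{\rm op}\le1/3$. From $\Sigma_{\bar g}\succeq W/2$ we get $\|D'\|_{\rm HS}^2\le4p$. Hence
$$
{\rm KL}(\mathbb P_S,\mathbb P_0)=\operatorname{tr}\Gamma-\log\det(I+\Gamma)\le\|\Gamma\|_{\rm HS}^2\le\frac{4p\cdot p}{144}.\qquad∎
$$

**Proof of Theorem 4.1(ii).** We may assume $\omega(1)>0$, since otherwise $\omega\equiv0$. For $k\ge0$, let $P_k$ project onto the eigenvectors of $\Lambda$ with indices $2^k,\dots,2^{k+1}-1$. Put $\mu_k=\lambda_{2^{k+1}-1}$.

On finitely many blocks with $\mu_k>0$, place independent processes with densities $\mu_kf_{S_k}$, where the $S_k$ are independent. On block $k$, choose $g$ with $\|D_g\|_{\rm HS}^2\le2^k$ and $g(\theta)\ge\omega(2^k)/2$. Since $\sum_k\mu_kP_k\preceq\Lambda$, all these processes belong to $\mathcal P(\Lambda)$.

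For the estimation of one block, the other blocks are independent randomization. Lemma S.3 therefore gives
$$
\mathbb E\|P_k(\tilde f-f(\theta))P_k\|_q\ge c\,2^{k/q}\mu_k\omega(2^k).
$$
By pinching and Jensen's inequality, the Bayes loss is at least the $\ell^q$ norm of these bounds. Now let the number of blocks increase.

Finally, each of the $2^{k+1}$ indices $j\in[2^{k+1}-1,\,2^{k+2}-2]$ satisfies $\lambda_j\omega(j)\le2\mu_k\omega(2^k)$. These ranges cover all $j\ge1$. ∎

### S.2.3. Proof of Theorem 4.2

Put $r_l=4^l-1$. For the upper bound, stop at the first $L$ with $4^L-1\ge\kappa^2n$, and reset $r_L=\infty$. Let $F_l$ use the matrix $A_{r_l}$ of the class $\mathcal G_l$. Let $P_l$ be the projection associated with $\mathcal G_{l+1}$.

Since $\mathcal G_{l+1}\subset\mathcal G_l$, the bound (S.3) applies to $E_l$ on both $P_{l-1}$ and $P_l$, with $\tau_k$ replaced by $1$ and $\sigma=2\kappa$. Lemma S.2 gives the upper bound.

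For the lower bound, use consecutive blocks of dimensions $p_l=3\cdot4^{l-1}$. On block $l$ place the density $(1-\zeta)f_{S_l}/p_l$, built from $\mathcal G_l$. The blocks with index $k\ge l$ contribute an element of
$$
(1-\zeta)\sum_{k\ge l}\zeta^{k-l}\mathcal G_l\subset\mathcal G_l
$$
to $\operatorname{tr}(\Pi f)$. So any finite collection of blocks is admissible. By Lemma S.3, block $l$ costs at least $c(1-\zeta)\omega_l(p_l)$. Pinching and (2.2) finish the proof. ∎

### S.2.4. Proof of Theorem 4.3

The lower bounds follow from Theorem 4.1(ii). For (b), take $\Lambda$ to be a projection of rank $r$. For the upper bounds, note that (2.1) with $\Pi$ of rank one gives
$$
\pm(\mathbb EF_A-f(\theta))\preceq b(A)\Lambda.\tag{S.4}
$$

**(a)** Use the dyadic projections $P_k$ of Section S.2.2. Estimate $P_kf(\theta)P_l$ by $P_kF_AP_l$, with $A=A_{2^{\max(k,l)}}$. Only finitely many of these estimates are nonzero.

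Let $E_{kl}$ be the error of this block, and put $a_k=2^{k/q}\lambda_{2^k}\omega(2^k)$. For $k\le l$, the bias and the noise both have rank at most $2^k$. By (S.4), the bias has operator norm at most $\omega(2^l)(\lambda_{2^k}\lambda_{2^l})^{1/2}$. By Lemma S.1, the noise has rms Hilbert–Schmidt norm at most $2\kappa2^{k/2}$ times the same quantity. Using (2.2), we get
$$
\operatorname{rms}\|E_{kl}\|_q\lesssim2^{k/q}(\lambda_{2^k}\lambda_{2^l})^{1/2}\omega(2^l)\le\sqrt{a_ka_l}\;2^{-(l-k)(1/(2q)-1/4)}.
$$

For fixed $j=l-k$, the blocks have orthogonal domains and orthogonal ranges. Since $q\le2$, Minkowski's inequality gives
$$
\operatorname{rms}\Big\|\sum_kE_{k,k+j}\Big\|_q\lesssim2^{-j(1/(2q)-1/4)}\|a\|_{\ell^q}.
$$
This is summable in $j$ because $q<2$. The blocks with $k>l$ are adjoints of those already treated. Finally, $\|a\|_{\ell^q}\lesssim\|(\lambda_j\omega(j))_j\|_{\ell^q}$ by monotonicity and (2.2).

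**(b)** Delete from $W^{1/2}A_rW^{1/2}$ the eigenvalues of modulus greater than $\omega(r)/r$. The deleted part has trace norm at most $\omega(r)$. The remaining matrix $B$ and $A=W^{-1/2}BW^{-1/2}$ therefore satisfy
$$
b(A)\le(1+\kappa)\omega(r),\qquad \|B\|_{\rm HS}\le\omega(r)/\sqrt r,\qquad \|B\|_{\rm op}\le\omega(r)/r.
$$
By (S.4) and Lemma S.1, the Hilbert–Schmidt risk of $F_A$ is $O(\sqrt r\,\omega(r))$. Its bias in operator norm is $O(\omega(r))$.

Let $Gu=W^{-1/2}x_u$, viewed as a real-linear map, and let $G'$ be an independent copy. Symmetrization and the rotation $(G\pm G')/\sqrt2$ give
$$
\operatorname{rms}\|F_A-\mathbb EF_A\|_{\rm op}\le2\operatorname{rms}\|G^*BG'\|_{\rm op}.
$$
We have $\mathbb E|y^*Gu|^2\le\kappa\langle\Lambda u,u\rangle|y|^2$. Apply (S.1) first to $G$, conditionally on $G'$, and then to $G'$. The right side is then at most a constant times
$$
\sqrt r\,\operatorname{rms}\|BG'\|_{\rm op}+\operatorname{rms}\|BG'\|_{\rm HS}\lesssim r\|B\|_{\rm op}+\sqrt r\,\|B\|_{\rm HS}\lesssim\omega(r).
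$$
Conclude with $\|M\|_q\le\|M\|_{\rm HS}^{2/q}\|M\|_{\rm op}^{1-2/q}$ and Hölder's inequality. ∎

## S.3. Proofs for Section 5

### S.3.1. A leverage bound

Let $\mathcal E_T$ be the span of the functions $\xi\mapsto e^{-it_a^\top\xi}$.

**Lemma S.4.** *If $T\subset\Omega$, $e\in\mathcal E_T$ and $|\xi-\theta|\le1$, then $|e(\xi)|^2\lesssim N\int|e|^2w$.*

*Proof.* Let $\mathbb B$ be the unit ball, and let $e_1,\dots,e_n$ be an orthonormal basis of $\mathcal E_T$ in $L^2(\mathbb B)$. Some $\eta\in\mathbb B$ has $\sum_a|e_a(\eta)|^2\le n/|\mathbb B|$. Since $\mathcal E_T$ is translation invariant,
$$
|e(\xi)|^2\le\frac n{|\mathbb B|}\int_{\xi-\eta+\mathbb B}|e|^2\lesssim n\int|e|^2w.
$$

Next fix a Schwartz function $\psi$ with $\psi(0)=1$ and Fourier support in a unit cube. The product $e\,\psi(\cdot-\xi)$ has Fourier support in a cube of side $R+1$. Fourier inversion and the Cauchy–Schwarz inequality give
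$$
|e(\xi)|^2\lesssim R^d\int|e\,\psi(\cdot-\xi)|^2\lesssim R^d\int|e|^2w.\qquad∎
$$

Fix a smooth $\varphi$ supported in the unit ball, with $0\le\varphi\le1=\varphi(0)$. For $h\le1$, put
$$
\varphi_h(\xi)=\varphi((\xi-\theta)/h),\qquad u_h=c_0h^\beta\varphi_h.
$$
For small $c_0$ we have $\|u_h\|_{C^\beta}\le1$.

The eigenvalues of $D_{w\varphi_h}$ are those of multiplication by $\varphi_h$, compressed to $\mathcal E_T\subset L^2(w)$. Lemma S.4 therefore gives
$$
0\preceq D_{w\varphi_h}\preceq I,\qquad \operatorname{tr}D_{w\varphi_h}\lesssim Nh^d.\tag{S.5}
$$

### S.3.2. Proof of Theorem 5.1

**(a)** Take $g=wu_h$ with $h=(1\wedge m/N)^{1/(2\beta+d)}$. By (S.5), $\|D_g\|_{\rm HS}^2\lesssim c_0^2Nh^{2\beta+d}$, which is at most $m$ for small $c_0$. Also $g(\theta)\asymp h^\beta$.

**(c)** Let $g_1=c\,\delta^\alpha\varphi_1$. Let $g_0$ be its translate by $2\pi/\delta$ along a coordinate axis. On both supports, $1/w$ and its derivatives are $O(\delta^{-\alpha})$, so $g_0,g_1\in\mathcal G$ for small $c$. We have $\Sigma_{g_0}=\Sigma_{g_1}$ and $g_1(\theta)-g_0(\theta)=c\,\delta^\alpha$.

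**A weight for the continuous record.** Since $\omega\le1$, we may assume $m\le R^d$ in (b) and (d). Put $h=(m/R^d)^{1/(2\beta+d)}$, so that $1/R\le h\le1$.

Fix a real $\chi\in C_c^\infty((0,1)^d)$ with $\int\chi^2=1$, and let $\chi_2(x)=\int\chi(t+x)\chi(t)\,dt$. Let $K_0$ be real, smooth and even, equal to $1$ near $0$, and supported in a centered ball on which $\chi_2\ge1/2$. Define a self-adjoint operator $\mathcal B$ on $L^2(\Omega)$ by the kernel
$$
\mathcal B(s,t)=\frac{\chi(s/R)\chi(t/R)}{(2\pi R)^d}\;e^{-i\theta^\top(s-t)}\;\frac{K_0(h(s-t))}{\chi_2((s-t)/R)}.
$$
The division by $\chi_2$ is a tapered form of the edge correction of Guyon (1982), which KSH also use.

The functions $y\mapsto K_0(y)/\chi_2(y/(hR))$ have a common compact support and uniformly bounded derivatives. Their Fourier transforms are therefore bounded in $L^1$. Fourier inversion writes $\mathcal B$ as an integral of rank-one operators of bounded trace, against a measure of bounded mass. Together with a direct computation of the Hilbert–Schmidt norm, this gives
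$$
\|\mathcal B\|_{\rm tr}\lesssim1,\qquad \|\mathcal B\|_{\rm HS}\lesssim(Rh)^{-d/2}=h^\beta/\sqrt m.\tag{S.6}
$$

Let $\mathcal C_g$ be convolution with $C_g$, and let $P$ be restriction to $\Omega$. Then
$$
\operatorname{tr}(\mathcal BP\mathcal C_gP^*)=(2\pi)^{-d}\int e^{i\theta^\top x}K_0(hx)C_g(x)\,dx=\int g(\theta+h\eta)\check K_0(\eta)\,d\eta .
$$
Here $\check K_0$, the inverse Fourier transform of $K_0$, is a Schwartz function with integral one and vanishing moments of all positive orders. Taylor's formula gives
$$
\sup_{g\in\mathcal G}|\operatorname{tr}(\mathcal BP\mathcal C_gP^*)-g(\theta)|\lesssim h^\beta.\tag{S.7}
$$

**(b)** Let $k=\lceil\alpha\rceil$, and let $M$ be a large constant. If $M\delta>1$, the claim follows from $\omega\le1$. Otherwise, partition $\Omega$ into equal cubes of side $\ell\in[M\delta,2M\delta]$.

In each cube, select the sites nearest to a fixed regular interior grid of $k^d$ points. Interpolate at these sites by polynomials of degree less than $k$ in each variable. For large $M$ this is a small perturbation of tensor-product interpolation. It is therefore well defined and uniformly bounded in sup norm. Let $J:\mathbb C^n\to L^2(\Omega)$ be the resulting map.

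For $d/2<s\le\alpha$, the Bramble–Hilbert lemma (Dupont and Scott, 1980) and Sobolev embedding give, on each cube, a polynomial $\pi$ of degree less than $k$ with
$$
\sup|y-\pi|\lesssim\ell^{s-d/2}|y|_{H^s(\text{cube})}.
$$
Interpolation reproduces $\pi$. Summing squared errors over the cubes shows that $\Delta y=J(y|_T)-Py$ satisfies
$$
\|\Delta\|_{H^s(\mathbb R^d)\to L^2(\Omega)}\lesssim\delta^s,\qquad s\in\{\alpha/2,\alpha\}.
$$

Because $0\le g\le w$, the operator $\mathcal C_g$ is uniformly bounded from $H^s$ to $H^{s+\alpha}$. Also,
$$
J\Sigma_gJ^*-P\mathcal C_gP^*=\Delta\mathcal C_gP^*+P\mathcal C_g\Delta^*+\Delta\mathcal C_g\Delta^*.
$$
Use $s=\alpha$ for the first two terms and $s=\alpha/2$ for the third. The difference then has operator norm $O(\delta^\alpha)$. In particular, $\|JWJ^*\|_{\rm op}\lesssim1$.

For $A=J^*\mathcal BJ$, (S.6) and (S.7) now give
$$
b(A)\lesssim h^\beta+\delta^\alpha,\qquad v(A)\le\|JWJ^*\|_{\rm op}\|\mathcal B\|_{\rm HS}\lesssim h^\beta/\sqrt m.
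$$
Lemma 2.1 completes the proof of (b).

**(d)** Put $A_{aa}=0$ and $A_{ab}=R^{2d}\mathcal B(t_a,t_b)/(n(n-1))$ for $a\ne b$. Let $e_\xi(t)=e^{-it^\top\xi}$ and
$$
\hat A(\xi,\eta)=\sum_{a,b}\overline{e_\xi(t_a)}A_{ab}e_\eta(t_b).
$$
Then
$$
\operatorname{tr}(A\Sigma_g)=\int\hat A(\xi,\xi)g(\xi)\,d\xi,\qquad v(A)^2=\iint|\hat A(\xi,\eta)|^2w(\xi)w(\eta)\,d\xi\,d\eta .
$$

The variable $\hat A(\xi,\eta)$ is a U-statistic with mean $\langle\mathcal Be_\eta,e_\xi\rangle$. Hoeffding's decomposition bounds its variance by a constant times
$$
\frac{R^d}n\big(\|\mathcal Be_\xi\|^2+\|\mathcal Be_\eta\|^2\big)+\frac{R^{2d}}{n^2}\|\mathcal B\|_{\rm HS}^2.
$$
By Plancherel's theorem, both $\int\|\mathcal Be_\xi\|^2d\xi$ and $\iint|\langle\mathcal Be_\eta,e_\xi\rangle|^2d\xi\,d\eta$ are constant multiples of $\|\mathcal B\|_{\rm HS}^2$. Since $w$ is bounded and integrable and $R^d\le n$, we get $\operatorname{rms}v(A)\lesssim\|\mathcal B\|_{\rm HS}$.

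By (S.7),
$$
b(A)\lesssim h^\beta+\int|\hat A(\xi,\xi)-\mathbb E\hat A(\xi,\xi)|\,w(\xi)\,d\xi .
$$
The same variance bound shows that the integral has rms $O(\|\mathcal B\|_{\rm HS})$. Now apply (S.6) and Lemma 2.1. ∎

### S.3.3. Proof of Theorem 5.2

The upper bound follows from Theorems 4.1(i) and 5.1(d), by conditioning on the sites.

For the lower bound, we may assume that the sites are distinct. A repeated site can be replaced by a new one whose value is ignored.

**Lemma S.5.** *Consider scalar circularly symmetric Gaussian processes with positive densities $g$ and $g(1+\gamma)$, where $|\gamma|\le1/2$. Under a sequential design, let $e_1,\dots,e_n$ be obtained by Gram–Schmidt orthonormalization of the functions $e^{-it_a^\top\xi}$ in $L^2(g)$. Then*
$$
{\rm KL}(\mathbb P_g,\mathbb P_{g(1+\gamma)})\le2\,\mathbb E_g\sum_a\int\gamma^2|e_a|^2g .
$$

*Proof.* Let $y_a$ be the standardized prediction error of $X(t_a)$ under $g$. The function $e_a$ is determined before $X(t_a)$ is observed. Under $\mathbb P_g$, the variable $y_a$ is standard complex normal given the past.

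Put $\Gamma_{ab}=\langle\gamma e_a,e_b\rangle_{L^2(g)}$, so that $\|\Gamma\|_{\rm op}\le1/2$. The sampling rule cancels from the likelihood ratio, whose logarithm is
$$
y^*\{(I+\Gamma)^{-1}-I\}y+\log\det(I+\Gamma)\le-(y^*\Gamma y-\operatorname{tr}\Gamma)+2|\Gamma y|^2.
$$
The entry $\Gamma_{ab}$ is determined before $y_{\max(a,b)}$ is observed. Hence $y^*\Gamma y-\operatorname{tr}\Gamma$ is a sum of martingale differences, and has mean zero.

Let $M=\sum_b\bar y_be_b$. Then $(\Gamma y)_a=\langle e_a,\gamma M\rangle$, and Bessel's inequality gives $|\Gamma y|^2\le\|\gamma M\|^2$. The terms of $\gamma M$ are also martingale differences, so
$$
\mathbb E\|\gamma M\|^2=\mathbb E\sum_b\|\gamma e_b\|^2.\qquad∎
$$

Now use the prior of Section S.2.2. On a block of dimension $p$, take
$$
g_1=\frac{w(1+u_h)}2,\qquad g_0=\frac{w(1-u_h)}2,\qquad h=\Big(1\wedge\frac pN\Big)^{1/(2\beta+d)}.
$$
Then $f_S=\frac34w\,(I+u_hU/9)$.

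Reveal the paths of the other blocks, which then act as independent randomization. For fixed $S$, diagonalize $U$. The block splits into $p$ independent scalar processes, and the log likelihood ratio is the sum of their log likelihood ratios. Given the paths of the other coordinates, each coordinate is sampled by a sequential design.

Apply Lemma S.5 to each coordinate, whose density is comparable to $w$ and for which $|\gamma|\le u_h/8$. By Lemma S.4, $\sum_a|e_a(\xi)|^2\lesssim N$ on the support of $u_h$, for every realization of the sites. Therefore
$$
{\rm KL}(\mathbb P_S,\mathbb P_0)\lesssim p\,c_0^2Nh^{2\beta+d}\le c_0^2p^2.
$$
For small $c_0$, Lemma S.3 applies with $g(\theta)\asymp(1\wedge p/N)^\rho$. Summing over blocks as in Section S.2.2 gives $\Psi(N)$. ∎

### S.3.4. Proof of Theorem 5.3

Assume $\lambda_p>0$. Put $h=(p/N)^{1/d}$, $D=D_{w\varphi_h}$ and $B=W^{1/2}AW^{1/2}$. By (S.5), $0\preceq D\preceq I$ and $\operatorname{tr}D\lesssim p$.

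Suppose first that $\operatorname{tr}(BD)<w(\theta)/2$. Place the scalar density $\lambda_1wu_h$ on the first eigenvector of $\Lambda$. The bias of $F_A$ then has size
$$
\lambda_1c_0h^\beta\,|\operatorname{tr}(BD)-w(\theta)|\gtrsim\lambda_1(p/N)^{\beta/d}.
$$

Otherwise, place independent circularly symmetric processes with density $\lambda_pw$ on the first $p$ eigenvectors. Up to transposition, $F_A=\lambda_pZ^*BZ$, where $Z$ is an $n\times p$ standard complex Gaussian matrix.

Let $Y=Z^*DZ-(\operatorname{tr}D)I_p$. It has mean zero, and (S.1) gives $\operatorname{rms}\|Y\|_{\rm op}\lesssim p$. By Isserlis' formula,
$$
\mathbb E\operatorname{tr}\big\{(\lambda_pZ^*BZ-\lambda_pw(\theta)I_p)Y\big\}=\lambda_pp^2\operatorname{tr}(BD)\gtrsim\lambda_pp^2.
$$
The left side is at most $\operatorname{rms}\|F_A-f(\theta)\|_{\rm tr}\cdot\operatorname{rms}\|Y\|_{\rm op}$. The risk is therefore at least a constant times $p\lambda_p$. ∎
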